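\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\LHS}{\operatorname{LHS}}
\newcommand{\ASM}{\operatorname{ASM}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hr}{\hat{\rho}}
\newcommand{\hs}{\hat{\sigma}}
\newcommand{\hth}{\hat{\theta}}
\newcommand{\ho}{\hat{\omega}}
\newcommand{\hp}{\hat{\phi}}
\newcommand{\Rinf}{R_S^{\infty}}
\begin{document}

\title{Relative entropy of steering:\ Regularization, faithfulness,\\ and operational meaning}
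\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kaur and Wilde [\textit{Journal of Physics A} \textbf{50}, 465301 (2017)] modified the relative entropy of steering of Gallego and Aolita and proved that it is convex, monotone, uniformly continuous, and faithful. We show that the two definitions agree and that they are far from additive: two copies of an assemblage can have almost the same value as one. We then prove that the regularized relative entropy of steering exists and is convex, monotone under deterministic free operations, uniformly continuous, and faithful, with explicit bounds. Faithfulness holds although every output of the hidden-state model may depend on all the inputs. The regularized quantity is the optimal exponent for rejecting local-hidden-state models when Bob's measurement may select Alice's inputs, and an exponential strong converse holds. It also gives the exact conversion rate between any two steerable assemblages under maps that asymptotically generate no steering. Under maps that generate no steering at all, conversion is irreversible by an unbounded factor.
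\end{abstract}

\section{Introduction}

In a steering experiment, Alice feeds an input $x$ to an untrusted device and reads an output $a$, while Bob holds a trusted quantum system $B$. The experiment is described by an assemblage $\hr=\{\hr^{a,x}\}_{a,x}$ of unnormalized states of $B$. It demonstrates steering if no local-hidden-state (LHS) model reproduces it \cite{WJD07}. Gallego and Aolita \cite{GA15} built a resource theory on this notion. Its free operations are local operations with classical communication from Bob to Alice (1W-LOCC), and one of its monotones is a relative entropy of steering of the form $\inf_{\LHS}\sup_{\operatorname{1WLOCC}}D$.

Kaur and Wilde \cite{KW17} argued for the opposite order of optimizations. They proved that the resulting quantity $R_S$ is a convex steering monotone and gave quantitative continuity and faithfulness bounds for it. They expected it to be the right quantity for applications such as distillation, and for measuring the statistical strength of a steering experiment in the sense of \cite{vDGG05}. Such tasks involve many copies of an assemblage, and the bounds of \cite{KW17} do not control that regime. For example, they allow $R_S(\hr^{\otimes n})/n$ to tend to zero for a steerable $\hr$.

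The purpose of this paper is to establish these properties in the many-copy regime and to identify the tasks that the relative entropy of steering governs. Our results are as follows.

\begin{enumerate}
\item The definitions of \cite{GA15} and \cite{KW17} coincide. This yields a stronger single-copy faithfulness bound, and we also improve the continuity bound (Theorems~\ref{thm:minimax} and \ref{thm:cont}).

\item Additivity fails strongly: there are assemblages with $R_S(\hr)$ arbitrarily close to one and $R_S(\hr\otimes\hr)\leq1$ (Theorem~\ref{thm:nonadd}).

\item The limit $\Rinf(\hr):=\lim_n R_S(\hr^{\otimes n})/n$ exists. It is the optimal exponent for rejecting all LHS models with 1W-LOCC tests, with an exponential strong converse (Theorem~\ref{thm:stein}).

\item $\Rinf$ is faithful. If $\hr$ is at restricted trace distance $\delta$ from the LHS set, then
\begin{equation}
\Rinf(\hr)\geq\max\left\{\frac{\delta^4}{\log_2|\cA|},\ \frac{\delta^2}{18\ln2\,|B|}\right\},\label{eq:main-faithful}
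\end{equation}
where $\cA$ is the output alphabet (Theorem~\ref{thm:faithful}). It is also convex, monotone, and uniformly continuous (Proposition~\ref{prop:convex} and Theorem~\ref{thm:regcont}).

\item Under maps that asymptotically generate no steering, $\hr$ converts to any steerable $\hth$ at the optimal rate $\Rinf(\hr)/\Rinf(\hth)$. Under maps that preserve LHS exactly, a round trip can lose all but an arbitrarily small fraction of the copies (Theorems~\ref{thm:rev} and \ref{thm:irrev}).
\end{enumerate}

The third result is a generalized quantum Stein's lemma. For states, this lemma was formulated in \cite{BP10a} and proved in \cite{HY25a,Lam25}. It was extended to classical--quantum channels in \cite{HY25b,BDK25} and to parallel uses of arbitrary channels by Gao, Ji, and Liu \cite{GJL26b}. These theorems apply to an assemblage if it is regarded as a channel from $x$ to $(a,B)$. That view forbids Bob to measure before $x$ is chosen, and it leads to the regularization of the \emph{restricted} relative entropy of steering of \cite{KW17}. Proposition~\ref{prop:examples} shows that $\Rinf$ can exceed this exponent by an arbitrarily large factor. The amplification method in our proof of Theorem~\ref{thm:stein} is taken from the recent work on channels \cite{Gou26,GJL26a,GJL26b,WY26,ZW26}. What we add to it is a pair of norms suited to the time ordering of an assemblage.

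A Stein's lemma does not say that its exponent is positive, and under the axioms of \cite{GJL26b} the exponent can vanish on a resourceful channel. The usual route to positivity is the argument of Piani \cite{Pia09}, which has been adapted to assemblages under a no-signaling constraint between the copies \cite{SVDZ}. We impose no such constraint, since Alice's device is a single black box. Conditioning on one copy can then take the others out of the LHS set, and so \eqref{eq:main-faithful} needs a different proof.

Section~\ref{sec:prelim} fixes notation and gives three lemmas. Section~\ref{sec:single} treats $R_S$, Section~\ref{sec:reg} treats $\Rinf$, and Section~\ref{sec:conv} treats asymptotic conversion.

\section{Preliminaries}\label{sec:prelim}

The input alphabet $\cX$, the output alphabet $\cA$, and the dimension $|B|$ are finite, with $|\cA|\geq2$. Logarithms are base two, inverses are taken on supports, and $[x]:=|x\rangle\langle x|$. We write $h_2$ for the binary entropy and $g(\varepsilon):=(1+\varepsilon)h_2(\varepsilon/(1+\varepsilon))$. The relative entropy $D(\rho\Vert\sigma):=\Tr\rho(\log\rho-\log\sigma)$ is jointly convex, lower semicontinuous, and monotone under channels. If $\sigma\leq L\sigma'$, then $D(\rho\Vert\sigma')\leq D(\rho\Vert\sigma)+\log L$.

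We identify a family $\{G^{a,x}\}_{a,x}$ of operators on $B$ with the \emph{block operator} $G=\sum_{x,a}[x]\otimes[a]\otimes G^{a,x}$. An \emph{assemblage} is a block operator $\hr\geq0$ such that $\rho_B:=\sum_a\hr^{a,x}$ is a state independent of $x$. The set of assemblages is $\ASM$. Its subset $\LHS$ consists of those of the form
\begin{equation}
\hs^{a,x}=\sum_\lambda q(\lambda)\,q(a|x,\lambda)\,\xi_\lambda,\label{eq:lhs}
\end{equation}
where the sum is finite and the $\xi_\lambda$ are states. Both sets are convex, compact, and closed under tensor products. Both contain the positive definite assemblage $\hat\pi^{a,x}:=I/(|\cA||B|)$. On $n$ copies, $\LHS$ always refers to \eqref{eq:lhs} with alphabets $\cX^n$, $\cA^n$ and system $B^n$. Thus $\xi_\lambda$ may be entangled, and each output may depend on all $n$ inputs.

In a 1W-LOCC strategy, Bob applies an instrument $\{\mathcal K_y\}_y$ and Alice draws her input from $p(x|y)$. The resulting state is
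\begin{equation}
\Phi(\hr)=\sum_{x,a,y}p(x|y)\,[x]\otimes[a]\otimes\mathcal K_y(\hr^{a,x})\otimes[y].\label{eq:strategy}
\end{equation}
The relative entropy of steering and the trace distance of assemblages are \cite{KW17}
\begin{equation}
R_S(\hr):=\sup_\Phi\inf_{\hs\in\LHS}D(\Phi(\hr)\Vert\Phi(\hs)),\qquad
\Delta(\hr,\hth):=\frac12\sup_\Phi\Vert\Phi(\hr)-\Phi(\hth)\Vert_1 .
\end{equation}
In the restricted versions $R_S^R$ and $\Delta^R$, Bob does nothing and Alice draws $x$ from a distribution $p(x)$.

An \emph{input POVM} is a block operator with $M^{a,x}=M_x$, where $\{M_x\}_{x}$ is a POVM on $B$. We write $G_M:=M^{1/2}GM^{1/2}$. Up to a duplicate of the register holding $x$, the state $\hr_M$ results from the strategy with Kraus operators $M_y^{1/2}$ and $x=y$. These strategies are the only ones needed.

\begin{lemma}[Factorization]\label{lem:factor}
Let $\Phi$ be a completely positive map on block operators with $\Tr\Phi(\ho)=1$ for all $\ho\in\ASM$. Then $M:=\Phi^\dag(I)$ is an input POVM, and $\Phi(G)=\mathcal N(G_M)$ for a quantum channel $\mathcal N$.
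\end{lemma}

\begin{proof}
Clearly $M\geq0$. For every function $f:\cX\to\cA$ and state $\xi$, the operators $\delta_{a,f(x)}\xi$ form an assemblage. Hence $\sum_xM^{f(x),x}=I$ for every $f$. Changing $f$ at one point shows that $M^{a,x}$ does not depend on $a$, so $M$ is an input POVM. Extend $\Phi$ to all operators by first dephasing $x$ and $a$, and let $L_j$ be Kraus operators of the extension. Since $\sum_jL_j^\dag L_j=M$, we have $L_j=(L_jM^{-1/2})M^{1/2}$. The operators $L_jM^{-1/2}$ define a channel on the support of $M$, which we extend arbitrarily.
\end{proof}

A \emph{test} is a block operator $T$ with $0\leq T\leq M$ for some input POVM $M$. It accepts $\hr$ with probability $\Tr(T\hr)$, and it is implemented by measuring $M^{-1/2}TM^{-1/2}$ on $\hr_M$. By Lemma~\ref{lem:factor}, every 1W-LOCC strategy followed by a binary measurement is a test. Tests form a compact convex set, and
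\begin{equation}
\Delta(\hr,\hth)=\max_T\Tr[T(\hr-\hth)].\label{eq:dist}
\end{equation}
The same formula gives $\Delta^R$ if we require $M_x=p(x)I$. We set $\beta(T):=\max_{\hs\in\LHS}\Tr(T\hs)$.

An \emph{assemblage map} $\Theta$ is a completely positive map between spaces of block operators that takes assemblages to assemblages. Deterministic 1W-LOCC operations are assemblage maps that preserve $\LHS$ \cite{GA15}. Applying Lemma~\ref{lem:factor} to $G\mapsto\Theta(G)_M$ shows that $\Theta^\dag$ takes tests to tests. It also shows that $R_S$ cannot increase under an assemblage map that preserves $\LHS$.

\begin{lemma}[Duality]\label{lem:dual}
For a Hermitian block operator $H$,
\begin{equation}
\max_T\Tr(TH)=\min\{t\geq0:H\leq t\ho\text{ for some }\ho\in\ASM\}.
\end{equation}
\end{lemma}

\begin{proof}
The left side is a semidefinite program in $T\geq0$ and Hermitian $M_x$. Attach multipliers $G^{a,x}\geq0$ to the constraints $T^{a,x}\leq M_x$, and a multiplier $Z$ to $\sum_xM_x=I$. The dual program minimizes $\Tr Z$ subject to $G\geq0$, $G\geq H$, and $\sum_aG^{a,x}=Z$ for all $x$. This is the right side. The point $M_x=I/|\cX|$, $T=M/2$ is strictly feasible, so the two values agree and the minimum is attained.
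\end{proof}

\begin{lemma}[Domination]\label{lem:dom}
Let $K:=\min\{|\cA|,|B|,|\cX|\}$. Every assemblage satisfies $\hr\leq K\hs$ for some $\hs\in\LHS$.
\end{lemma}

\begin{proof}
For the factor $|\cA|$, take $\hs^{a,x}=\rho_B/|\cA|$. For the factor $|\cX|$, take $\hs^{a,x}=|\cX|^{-1}\sum_{x'}\hr^{a,x'}$, which has hidden variable $a$. For the factor $|B|$, let $\hs^{a,x}$ be the diagonal part of $\hr^{a,x}$ in a fixed basis and use the pinching inequality. The hidden variable is then the basis label.
\end{proof}

We will often use two bounds that follow directly from the definition of $R_S$:
\begin{align}
R_S(\hr)&\leq\log L&&\text{if }\hr\leq L\hs\text{ with }\hs\in\LHS,\label{eq:upper}\\
R_S(\hr)&\geq-\alpha\log\beta(T)-h_2(\alpha)&&\text{if }T\text{ is a test and }\alpha=\Tr(T\hr).\label{eq:lower}
\end{align}

\section{Relative entropy of steering}\label{sec:single}

The first two theorems of this section carry over to assemblages arguments that Gour and Winter \cite{GW19} gave for channels. The third explains why regularization is needed. We write
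\begin{equation}
R_M(\hr):=\inf_{\hs\in\LHS}D(\hr_M\Vert\hs_M).
\end{equation}
By Lemma~\ref{lem:factor} and data processing, $R_S=\sup_MR_M$.

\subsection{Equivalence of the two definitions}

\begin{theorem}[Minimax]\label{thm:minimax}
For every assemblage,
\begin{equation}
R_S(\hr)=\inf_{\hs\in\LHS}\sup_\Phi D(\Phi(\hr)\Vert\Phi(\hs))\geq\frac{2}{\ln2}\min_{\hs\in\LHS}\Delta(\hr,\hs)^2 .
\end{equation}
In particular, the definitions of \cite{GA15} and \cite{KW17} coincide.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:factor}, we may work with $f(M,\hs):=D(\hr_M\Vert\hs_M)$ in both definitions. Given input POVMs $M,M'$ and $t\in[0,1]$, apply that lemma to $G\mapsto tG_M\otimes[0]+(1-t)G_{M'}\otimes[1]$. Its input POVM is $tM+(1-t)M'$, so data processing gives
\begin{equation}
tf(M,\hs)+(1-t)f(M',\hs)\leq f(tM+(1-t)M',\hs).
\end{equation}
Thus $f$ is concave in $M$. For $\eta\in(0,1)$, it is finite, convex, and lower semicontinuous in $\hs$ on the compact convex set $\LHS_\eta:=(1-\eta)\LHS+\eta\hat\pi$. These are the hypotheses of Fan's minimax theorem \cite{Fan53}, and so
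\begin{equation}
\inf_{\LHS}\sup_Mf\leq\min_{\LHS_\eta}\sup_Mf=\sup_M\min_{\LHS_\eta}f\leq R_S(\hr)-\log(1-\eta).
\end{equation}
Letting $\eta\to0$ proves the equality, since the reverse inequality always holds. The lower bound then follows from Pinsker's inequality.
\end{proof}

The faithfulness bound of \cite{KW17} has the same form, but with the distance for uniformly random inputs in place of $\Delta$.

\subsection{Continuity}

\begin{theorem}[Uniform continuity]\label{thm:cont}
If $\Delta(\hr,\hth)\leq\varepsilon$, then $|R_S(\hr)-R_S(\hth)|\leq\varepsilon\log K+g(\varepsilon)$.
\end{theorem}

\begin{proof}
Let $\varepsilon>0$. By \eqref{eq:dist} and Lemma~\ref{lem:dual}, $\hr\leq\hth+\varepsilon\ho$ for an assemblage $\ho$. The difference of the two sides is $\varepsilon$ times an assemblage $\ho'$, so that
\begin{equation}
\hr+\varepsilon\ho'=\hth+\varepsilon\ho=:(1+\varepsilon)\hat\zeta .\label{eq:decomp}
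\end{equation}
We now argue as in \cite{Win16}. For every $M$,
\begin{equation}
R_M(\hr)+\varepsilon R_M(\ho')-g(\varepsilon)\leq(1+\varepsilon)R_M(\hat\zeta)\leq R_M(\hth)+\varepsilon R_M(\ho).\label{eq:afw}
\end{equation}
The first inequality holds because the entropy of a mixture of two states exceeds their average entropy by at most the binary entropy of the weights. The second is joint convexity. Lemma~\ref{lem:dom} gives $R_M(\ho)\leq\log K$, and $R_M(\ho')\geq0$. Take the supremum over $M$, and then exchange $\hr$ and $\hth$.
\end{proof}

\begin{remark}
The bound in \cite{KW17} has $|\cA|$ in place of $K$. Its proof applies an upper bound for assemblages to the normalized positive part of $\Phi(\hr)-\Phi(\hth)$, which need not arise from an assemblage. The decomposition \eqref{eq:decomp} repairs that step.
\end{remark}

\subsection{Failure of additivity}

Discarding a copy cannot increase $R_S$, so $R_S(\hr\otimes\hr)\geq R_S(\hr)$. We show that this can be nearly an equality, as it is for the relative entropy of entanglement of antisymmetric states \cite{VW01}. The construction uses anticommuting observables, as does \cite{MRY15}. It also lets each output depend on the other input, as do the counterexamples to perfect parallel repetition \cite{Fei91}.

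\begin{theorem}[Non-additivity]\label{thm:nonadd}
For every $m\geq2$ there is an assemblage with $m$ inputs and $2m$ outputs such that
\begin{equation}
R_S(\hr)\geq1-\log(1+1/\sqrt m),\qquad R_S(\hr^{\otimes2n})\leq n\quad\text{for all }n\geq1.
\end{equation}
The same bounds hold for $R_S^R$. Both quantities are therefore non-additive when $m\geq6$.
\end{theorem}

\begin{proof}
Let $B$ consist of $m^2$ qubits, and put $d:=|B|$. Label the $m^2$ Pauli strings $\mathsf Z\otimes\cdots\otimes\mathsf Z\otimes\mathsf X\otimes I\otimes\cdots\otimes I$ as $\Gamma_{x,j}$, with $x,j\in\mathbb Z_m$. They anticommute pairwise, and every nonempty product of distinct ones is traceless. For input $x$ and output $(j,s)\in\mathbb Z_m\times\{\pm1\}$, define
\begin{equation}
\hr^{(j,s),x}:=\frac{I+s\Gamma_{x,j}}{2md},\qquad T^{(j,s),x}:=\frac{I+s\Gamma_{x,j}}{2m}.
\end{equation}
Then $T$ is a test with $M_x=I/m$, and $\Tr(T\hr)=1$. For any deterministic response $x\mapsto(j_x,s_x)$, we have $(\sum_xs_x\Gamma_{x,j_x})^2=mI$. Hence $\beta(T)\leq(1+1/\sqrt m)/2$, and \eqref{eq:lower} gives the first bound.

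We now build an LHS model for two copies. The hidden variable consists of $k_1,k_2\in\mathbb Z_m$ and signs $t_{x_1x_2}$ for $x_1,x_2\in\mathbb Z_m$, all independent and uniform. The hidden state is
\begin{equation}
\xi:=\frac1{d^2}\prod_{x_1,x_2}(I+t_{x_1x_2}S_{x_1x_2}),\qquad S_{x_1x_2}:=\Gamma_{x_1,x_2+k_1}\otimes\Gamma_{x_2,x_1+k_2}.
\end{equation}
Two distinct operators $S_{x_1x_2}$ differ in both tensor factors, and so they commute. Their nonempty products are traceless. Thus $\xi$ is a state.

On input $(x_1,x_2)$, Alice outputs $j_1=x_2+k_1$ and $j_2=x_1+k_2$, together with signs that are uniform subject to $s_1s_2=t_{x_1x_2}$. Her output is uniformly distributed. It determines $k_1$, $k_2$, and $t_{x_1x_2}$, and it is independent of the other signs $t$. Averaging over those signs gives the LHS assemblage
\begin{equation}
\hs^{(j_1,s_1,j_2,s_2),(x_1,x_2)}=\frac{I+s_1s_2\,\Gamma_{x_1,j_1}\otimes\Gamma_{x_2,j_2}}{(2md)^2}.
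\end{equation}
Since $(1+u)(1+v)\leq2(1+uv)$ for $u,v\in\{\pm1\}$, we get $\hr\otimes\hr\leq2\hs$. Hence $\hr^{\otimes2n}\leq2^n\hs^{\otimes n}$, and \eqref{eq:upper} gives the second bound. The claims for $R_S^R$ follow because $T$ is a restricted test and $R_S^R\leq R_S$.
\end{proof}

\section{Regularized relative entropy of steering}\label{sec:reg}

In this section, we define the regularized quantity and give its meaning in hypothesis testing. We then prove faithfulness, convexity, monotonicity, and continuity, and we finish with two examples.

\begin{definition}[Regularized relative entropy of steering]
For an assemblage $\hr$, let
\begin{equation}
\Rinf(\hr):=\lim_{n\to\infty}\frac1nR_S(\hr^{\otimes n}).\label{eq:reg}
\end{equation}
\end{definition}

Bob may measure all $n$ systems jointly to select the inputs, so the usual subadditivity argument for the existence of this limit is not available. Its existence is part of the next theorem.

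\subsection{Stein's lemma}

\begin{theorem}[Stein's lemma for steering]\label{thm:stein}
The limit \eqref{eq:reg} exists for every assemblage $\hr$, and the following statements hold.
\begin{enumerate}
\item[(i)] If $0\leq r<\Rinf(\hr)$, there are tests $T_n$ with $\beta(T_n)\leq2^{-nr}$ and $\Tr(T_n\hr^{\otimes n})\to1$.
\item[(ii)] If $r>\Rinf(\hr)$, there is $c>0$ such that, for all large $n$, every test with $\beta(T)\leq2^{-nr}$ has $\Tr(T\hr^{\otimes n})\leq2^{-cn}$.
\item[(iii)] If $r>\Rinf(\hr)$, there is $c>0$ such that, for all large $n$, some $\hr_n\in\ASM$ and $\hs_n\in\LHS$ satisfy $\hr_n\leq2^{nr}\hs_n$ and $\Delta(\hr^{\otimes n},\hr_n)\leq2^{-cn}$.
\end{enumerate}
\end{theorem}

For a block operator $W$ and $\mathcal C\in\{\ASM,\LHS\}$, define
\begin{equation}
\Vert W\Vert_{\mathcal C}:=\min\{t\geq0:WW^\dag\leq t^2\ho\text{ for some }\ho\in\mathcal C\}.
\end{equation}
These are norms. Indeed, if $W_iW_i^\dag\leq t_i^2\ho_i$ with $t_i>0$, then
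\begin{equation}
(W_1+W_2)(W_1+W_2)^\dag\leq\Big(1+\frac{t_2}{t_1}\Big)W_1W_1^\dag+\Big(1+\frac{t_1}{t_2}\Big)W_2W_2^\dag\leq(t_1+t_2)(t_1\ho_1+t_2\ho_2),
\end{equation}
and $\mathcal C$ is convex. Both norms are submultiplicative under tensor products. On $n$ copies, Lemma~\ref{lem:dom} and the definitions give, for every test $T$,
\begin{equation}
\begin{gathered}
\Vert W\Vert_{\LHS}\leq K^{n/2}\Vert W\Vert_{\ASM},\\
\Vert T^{1/2}W\Vert_2\leq\Vert W\Vert_{\ASM},\qquad\Vert T^{1/2}W\Vert_2\leq\beta(T)^{1/2}\Vert W\Vert_{\LHS},
\end{gathered}\label{eq:norms}
\end{equation}
where $\Vert\cdot\Vert_2$ is the Hilbert--Schmidt norm.

Let $V:=\hr^{1/2}$, so that $\Vert V^{\otimes n}\Vert_{\ASM}=1$. Define the approximation error
\begin{equation}
e_n(r):=\min\{\Vert V^{\otimes n}-W\Vert_{\ASM}:\Vert W\Vert_{\LHS}\leq2^{nr/2}\}\in[0,1].
\end{equation}
It is non-increasing in $r$ and vanishes at $r=\log K$. Let $r_*$ be the infimum of the rates $r\geq0$ for which $e_n(r)$ decays exponentially in $n$. The next lemma combines the three-term splitting of \cite{WY26,ZW26} with the truncated tensor expansion of \cite{GJL26a,GJL26b}. The idea of lowering a rate by combining two approximations goes back to \cite{HY25a}.

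\begin{lemma}[Threshold]\label{lem:threshold}
If $0\leq r<r_*$, then $e_n(r)\to1$.
\end{lemma}

\begin{proof}
Suppose instead that $\liminf_ke_k(r)<u<1$. Put $z:=(1-u)/8$, and choose $\gamma\in(0,1)$ so small that $b:=z^{-\gamma}(1+u)/2<1$. Note that $\gamma$ depends only on $u$. Fix $s>r_*$ and $\kappa>0$. There are arbitrarily large $k$ for which $\eta:=e_k(s)$ satisfies
\begin{equation}
e_k(r)+\eta\leq u,\qquad\eta\leq(1-u)/4,\qquad6\eta^\kappa\leq1/2 .
\end{equation}
For such a $k$, let $W_r$ and $W_s$ attain $e_k(r)$ and $e_k(s)$. Write $V^{\otimes k}=E_1+E_2+E_3$, where $E_1:=W_r$, $E_2:=W_s-W_r$, and $E_3:=V^{\otimes k}-W_s$. The triangle inequality and \eqref{eq:norms} give
\begin{equation}
\begin{aligned}
\Vert E_1\Vert_{\ASM}&\leq2,&\Vert E_2\Vert_{\ASM}&\leq u,&\Vert E_3\Vert_{\ASM}&\leq\eta,\\
\Vert E_1\Vert_{\LHS}&\leq2^{kr/2},\quad&\Vert E_2\Vert_{\LHS}&\leq2\cdot2^{ks/2},\quad&\Vert E_3\Vert_{\LHS}&\leq K^{k/2}.
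\end{aligned}
\end{equation}
Expand $V^{\otimes km}=(E_1+E_2+E_3)^{\otimes m}$ into $3^m$ terms, and let $\nu_i$ be the number of factors $E_i$ in a term. Let $W$ be the sum of the terms with $\nu_1\geq\gamma m$ and $\nu_3\leq\kappa m$. Then
\begin{equation}
\Vert V^{\otimes km}-W\Vert_{\ASM}\leq z^{-\gamma m}(2z+u+\eta)^m+6^m\eta^{\kappa m}\leq b^m+2^{-m}.
\end{equation}
The first summand bounds the terms with $\nu_1<\gamma m$, because $z^{\nu_1-\gamma m}\geq1$ for them. The second bounds the terms with $\nu_3>\kappa m$. Since $s>r\geq0$, every retained term has $\nu_1r+\nu_2s\leq m(\gamma r+(1-\gamma)s)$. Therefore
\begin{equation}
\Vert W\Vert_{\LHS}\leq2^{kms'/2},\qquad s':=\gamma r+(1-\gamma)s+\kappa\log K+\frac{2\log6}{k}.
\end{equation}
For $n=km+l$ with $0\leq l<k$, use $W\otimes V^{\otimes l}$. This does not increase the error, and it multiplies the LHS norm by at most the constant $K^{k/2}$. Thus $e_n$ decays exponentially at every rate above $s'$, so $r_*\leq s'$. Letting $k\to\infty$, then $\kappa\to0$ and $s\to r_*$, we obtain $r_*\leq\gamma r+(1-\gamma)r_*<r_*$, a contradiction.
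\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
We first prove the three statements with $r_*$ in place of $\Rinf(\hr)$.

(i) By the minimax theorem for bilinear functions,
\begin{equation}
t_n:=\max_T\big[\Tr(T\hr^{\otimes n})-2^{nr}\beta(T)\big]=\min_{\hs\in\LHS}\max_T\Tr[T(\hr^{\otimes n}-2^{nr}\hs)].
\end{equation}
Lemma~\ref{lem:dual} gives $\hr^{\otimes n}\leq G_1+G_2$, where $G_1=2^{nr}\hs$ with $\hs\in\LHS$ and $G_2=t_n\ho$ with $\ho\in\ASM$. Put $W_i:=G_i(G_1+G_2)^{-1}V^{\otimes n}$. Then $W_1+W_2=V^{\otimes n}$ and
\begin{equation}
W_iW_i^\dag\leq G_i(G_1+G_2)^{-1}G_i\leq G_i .
\end{equation}
Hence $t_n\geq e_n(r)^2$, which tends to one by Lemma~\ref{lem:threshold}. A test attaining $t_n$ has the required properties.

(ii) Fix $s\in(r_*,r)$, and let $W$ attain $e:=e_n(s)$, which is exponentially small. By \eqref{eq:norms},
\begin{equation}
\sqrt{\Tr(T\hr^{\otimes n})}=\Vert T^{1/2}V^{\otimes n}\Vert_2\leq\Vert T^{1/2}W\Vert_2+e\leq2^{-n(r-s)/2}+e .
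\end{equation}

(iii) With the same $W$, put $G:=WW^\dag/(1+e)^2$. Since $\Vert W\Vert_{\ASM}\leq1+e$, we have $G\leq\ho$ for some $\ho\in\ASM$. Define the assemblage
\begin{equation}
\hr_n^{a,x}:=G^{a,x}+\frac1{|\cA|^n}\Big(\omega_{B^n}-\sum_{a'}G^{a',x}\Big).
\end{equation}
The added term is positive and is bounded by the LHS assemblage $\omega_{B^n}/|\cA|^n$. Hence $G\leq\hr_n\leq(2^{ns}+1)\hs_n$ for some $\hs_n\in\LHS$, and $2^{ns}+1\leq2^{nr}$ for large $n$. For any test $T$, the numbers $v:=\sqrt{\Tr(T\hr^{\otimes n})}$ and $w:=\sqrt{\Tr(TG)}$ lie in $[0,1]$. They satisfy $w\geq(v-e)/(1+e)\geq v-2e$. Thus $\Tr[T(\hr^{\otimes n}-\hr_n)]\leq v^2-w^2\leq4e$, and so $\Delta(\hr^{\otimes n},\hr_n)\leq4e$.

It remains to identify $r_*$. Statement (i) and \eqref{eq:lower} give $\liminf_nR_S(\hr^{\otimes n})/n\geq r_*$, which also holds trivially if $r_*=0$. For $r>r_*$ and large $n$, statement (iii), \eqref{eq:upper}, and Theorem~\ref{thm:cont} give
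\begin{equation}
R_S(\hr^{\otimes n})\leq nr+2^{-cn}n\log K+g(2^{-cn}).
\end{equation}
So the limit \eqref{eq:reg} exists and equals $r_*$.
\end{proof}

\subsection{Faithfulness}

In Theorem~\ref{thm:nonadd}, the output of one copy reveals the input of the other once the hidden variable is known. The next proof limits this effect. It uses the fact, familiar from parallel repetition \cite{Raz98,BRR09}, that a few outputs carry little information about a typical input. Its change of measure is in the spirit of \cite{TW19}.

\begin{theorem}[Faithfulness]\label{thm:faithful}
Let $\delta:=\min_{\hs\in\LHS}\Delta^R(\hr,\hs)$. Then
\begin{equation}
\Rinf(\hr)\geq\liminf_{n\to\infty}\frac1nR_S^R(\hr^{\otimes n})\geq\max\left\{\frac{\delta^4}{\log|\cA|},\ \frac{\delta^2}{18\ln2\,|B|}\right\}.
\end{equation}
In particular, $\Rinf(\hr)=0$ if and only if $\hr\in\LHS$.
\end{theorem}

\begin{proof}
Fix an input distribution $p$ and POVMs $\{N^{a,x}_c\}_c$ on $B$, to be chosen below. For a single-copy assemblage $\ho$, set
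\begin{equation}
P_{\ho}(x,a,c):=p(x)\Tr(N_c^{a,x}\ho^{a,x}),\qquad\mu:=\inf_{\hs\in\LHS}D(P_{\hr}\Vert P_{\hs}).
\end{equation}
Lemma~\ref{lem:dom} gives $\mu\leq\log|\cA|$. Now perform this experiment on each of $n$ copies. An arbitrary $n$-copy LHS model gives a distribution of the hidden variable $\Lambda$ and the strings $X,A,C$:
\begin{equation}
Q(\lambda,x,a,c)=q(\lambda)\,p^{\otimes n}(x)\,q(a|x,\lambda)\Tr\Big(\xi_\lambda\bigotimes_iN^{a_i,x_i}_{c_i}\Big).\label{eq:Q}
\end{equation}
By data processing, it suffices to bound $D_n:=D(P_{\hr}^{\otimes n}\Vert Q_{XAC})$ from below, uniformly over the model. We may assume that $D_n$ is finite. Define
\begin{equation}
P(\lambda,x,a,c):=P_{\hr}^{\otimes n}(x,a,c)\,Q(\lambda|x,a,c),
\end{equation}
so that $D(P\Vert Q)=D_n$. All expectations and mutual informations below refer to $P$. Under $P$, the inputs $X_i$ are independent with distribution $p$.

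\textit{Reduction to one copy.} For $S\subset\{1,\dots,n\}$, let $U_S:=(\Lambda,X_S,A_S,C_S)$. For $i\notin S$ and a value $u$ of $U_S$ with $P(u)>0$, let $\xi_u$ be the state of $B_i$ obtained from $\xi_\lambda$ by conditioning on the outcomes $c_S$ of the measurements on $S$. By \eqref{eq:Q},
\begin{equation}
Q(c_i|\lambda,x,a,c_S)=\Tr(N^{a_i,x_i}_{c_i}\xi_u).\label{eq:cond}
\end{equation}
Define the conditional relative entropy
\begin{equation}
L(i,S):=\mathbb E\log\frac{P(C_i|U_S,X_i,A_i)}{\Tr(N^{A_i,X_i}_{C_i}\xi_{U_S})}\geq0 .
\end{equation}
Compare $P_{U_SX_iA_iC_i}$ with the distribution $P(u)\,p(x_i)\,P(a_i|x_i,u)\Tr(N^{a_i,x_i}_{c_i}\xi_u)$, choosing $P(a_i|x_i,u)$ arbitrarily where it is undefined. Their relative entropy is $I(X_i;U_S)+L(i,S)$. Summing over $u$ turns the first distribution into $P_{\hr}$. It turns the second into $P_{\hs}$ for the single-copy LHS assemblage $\hs^{a_i,x_i}=\sum_uP(u)P(a_i|x_i,u)\xi_u$. Therefore
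\begin{equation}
\mu\leq I(X_i;U_S)+L(i,S).\label{eq:onecopy}
\end{equation}
For any ordering $i_1,\dots,i_n$ of the copies, let $S_t:=\{i_1,\dots,i_{t-1}\}$. Then
\begin{equation}
\sum_{t=1}^nL(i_t,S_t)\leq\sum_{t=1}^n\mathbb E\log\frac{P(C_{i_t}|\Lambda,X,A,C_{S_t})}{Q(C_{i_t}|\Lambda,X,A,C_{S_t})}\leq D_n .\label{eq:chain}
\end{equation}
The first inequality uses \eqref{eq:cond} and the fact that conditioning reduces entropy. The second is the chain rule for relative entropy.

\textit{The bound in terms of $|\cA|$.} Since $q(a_S|x,\lambda)\leq1$, we have $Q_{X_{S^c}U_S}\leq|\cA|^{|S|}\,P_{X_{S^c}}\times Q'$, where
\begin{equation}
Q'(\lambda,x_S,a_S,c_S):=q(\lambda)\,p^{\otimes|S|}(x_S)\,|\cA|^{-|S|}\Tr\Big(\xi_\lambda\bigotimes_{j\in S}N^{a_j,x_j}_{c_j}\Big)
\end{equation}
is a probability distribution. Consequently,
\begin{equation}
\sum_{i\notin S}I(X_i;U_S)\leq I(X_{S^c};U_S)\leq D(P_{X_{S^c}U_S}\Vert P_{X_{S^c}}\times Q')\leq D_n+|S|\log|\cA|,\label{eq:leak}
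\end{equation}
where the first step uses independence of the inputs. Fix $k<n$, sum \eqref{eq:onecopy} over the first $k$ steps of an ordering, and average over all orderings. Given $S_t$, the index $i_t$ is uniform on a set of at least $n-k$ elements. Thus \eqref{eq:chain} and \eqref{eq:leak} give
\begin{equation}
k\mu\leq D_n+\frac{k}{n-k}(D_n+k\log|\cA|).
\end{equation}
With $\gamma:=k/n$, this rearranges to
\begin{equation}
\frac{D_n}{n}\geq\gamma(1-\gamma)\mu-\gamma^2\log|\cA|\geq\gamma\mu-2\gamma^2\log|\cA| .
\end{equation}
Choose $k$ so that $\gamma\to\mu/(4\log|\cA|)$. The right side then tends to $\mu^2/(8\log|\cA|)$.

By the bilinear minimax theorem, there is a restricted test $T^{a,x}=p(x)N_1^{a,x}$ with $\Tr[T(\hr-\hs)]\geq\delta$ for all $\hs\in\LHS$. Use this $p$ and the binary POVMs $\{N_1^{a,x},I-N_1^{a,x}\}$. Pinsker's inequality gives $\mu\geq2\delta^2/\ln2$. Since $2(\ln2)^2<1$, the first bound follows.

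\textit{The bound in terms of $|B|$.} Keep the same $p$, but use one POVM $\{N_c\}_c$ for all $a$ and $x$. Then $\xi_u$ depends only on $(\lambda,c_S)$, so the derivations of \eqref{eq:onecopy} and \eqref{eq:chain} also hold with $U_S:=(\Lambda,C_S)$. Under $Q$, the string $X$ is now independent of $(\Lambda,C)$. Hence
\begin{equation}
\sum_tI(X_{i_t};U_{S_t})\leq\sum_iI(X_i;\Lambda C)\leq I(X;\Lambda C)\leq D(P_{X\Lambda C}\Vert P_X\times Q_{\Lambda C})\leq D_n .
\end{equation}
Summing \eqref{eq:onecopy} over all $n$ steps gives $n\mu\leq2D_n$. Take $\{N_c\}_c$ to be a finite 4-design POVM. By \cite{LW13}, such a POVM satisfies $\sum_c|\Tr(N_cH)|\geq\Vert H\Vert_2/\sqrt{18}$ for every Hermitian $H$, and $\Vert H\Vert_2\geq\Vert H\Vert_1/\sqrt{|B|}$. Our choice of $p$ ensures that $\sum_{x,a}p(x)\Vert\hr^{a,x}-\hs^{a,x}\Vert_1\geq2\delta$ for all $\hs\in\LHS$. Pinsker's inequality now gives $\mu\geq\delta^2/(9\ln2\,|B|)$, which proves the second bound.

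Finally, $\delta>0$ whenever $\hr\notin\LHS$, while $\hr\in\LHS$ implies $R_S(\hr^{\otimes n})=0$ for all $n$.
\end{proof}

\subsection{Convexity and monotonicity}

\begin{proposition}\label{prop:convex}
$\Rinf$ is convex, is at most $\log K$, and does not increase under deterministic 1W-LOCC operations.
\end{proposition}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:dom}. Monotonicity holds because tensor powers of 1W-LOCC operations are 1W-LOCC operations.

For convexity, fix $r>\Rinf(\hr)$, $s>\Rinf(\hth)$, and $\eta>0$. There is a constant $L$ such that, for every $k$, the assemblage $\hr^{\otimes k}$ is within distance $\eta$ of one bounded by $L2^{kr}$ times an LHS assemblage. This follows from Theorem~\ref{thm:stein}(iii) for large $k$ and from Lemma~\ref{lem:dom} for the remaining $k$. Enlarging $L$, we may assume the same for $\hth$ and $s$. By Lemma~\ref{lem:dual} and the triangle inequality, $\Delta$ is subadditive under tensor products. Theorem~\ref{thm:cont} therefore gives
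\begin{equation}
R_S(\hr^{\otimes k}\otimes\hth^{\otimes(n-k)})\leq kr+(n-k)s+2\log L+2\eta n\log K+g(2\eta).
\end{equation}
The assemblage $(t\hr+(1-t)\hth)^{\otimes n}$ is a mixture of permutations of these products, in which $k$ has mean $tn$. Convexity of $R_S$ \cite{KW17} gives $\Rinf(t\hr+(1-t)\hth)\leq tr+(1-t)s+2\eta\log K$. Take the infimum over $r$, $s$, and $\eta$.
\end{proof}

\subsection{Continuity}

The standard proof of continuity for a regularized quantity replaces one copy at a time \cite{Win16}. Here there is an obstacle: a change in Bob's marginal on one copy can alter the inputs that he selects for all the others. We remove it by first matching the two marginals with a local filter.

\begin{theorem}[Uniform continuity]\label{thm:regcont}
Let $\Delta(\hr,\hth)\leq\varepsilon\leq1$. Then
\begin{equation}
|\Rinf(\hr)-\Rinf(\hth)|\leq3\sqrt\varepsilon\log|\cA|+g(3\sqrt\varepsilon).
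\end{equation}
If $\rho_B=\theta_B$, the bound holds with $\varepsilon$ in place of $3\sqrt\varepsilon$.
\end{theorem}

\begin{proof}
Let $\varepsilon>0$, and take $\ho$, $\ho'$, and $\hat\zeta$ from \eqref{eq:decomp}.

\textit{Equal marginals.} This part does not use $\varepsilon\leq1$. We have $\omega_B=\omega'_B$. Let $\hat\Omega$ be any assemblage, and let $\mathcal U$ be the channel that replaces the output of the last factor of $\hat\Omega\otimes\ho$ by a uniformly random symbol. It preserves $\LHS$, commutes with $G\mapsto G_M$, and satisfies $\mathcal U(\hat\Omega\otimes\ho)=\mathcal U(\hat\Omega\otimes\ho')$. For any joint input POVM $M$, put $\tau:=(\hat\Omega\otimes\ho)_M$. For any joint $\hs\in\LHS$,
\begin{align}
D(\tau\Vert\mathcal U(\hs_M))&=D(\tau\Vert\mathcal U(\tau))+D(\mathcal U(\tau)\Vert\mathcal U(\hs_M))\\
&\leq\log|\cA|+D((\hat\Omega\otimes\ho')_M\Vert\hs_M).
\end{align}
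The equality holds because $\mathcal U(\tau)$ and $\mathcal U(\hs_M)$ are proportional to the identity on the last output register. The inequality follows from $\tau\leq|\cA|\,\mathcal U(\tau)$ and data processing. Thus $R_M(\hat\Omega\otimes\ho)\leq R_M(\hat\Omega\otimes\ho')+\log|\cA|$. Tensoring \eqref{eq:decomp} with $\hat\Omega$ and applying \eqref{eq:afw}, we find that
\begin{equation}
R_S(\hat\Omega\otimes\hr)\leq R_S(\hat\Omega\otimes\hth)+\varepsilon\log|\cA|+g(\varepsilon).
\end{equation}
Replacing the $n$ copies one by one and dividing by $n$ proves the claim.

\textit{General marginals.} Put $t:=1/(1+\varepsilon)$ and $\hth_1^{a,x}:=t\hth^{a,x}+(1-t)\omega_B/|\cA|$. The second summand is a multiple of an LHS assemblage, so convexity gives $\Rinf(\hth_1)\leq t\Rinf(\hth)$. The marginal of $\hth_1$ is $\zeta:=\zeta_B\geq t\rho_B$. Define
\begin{equation}
F:=\zeta^{-1/2}\big(\zeta^{1/2}\,t\rho_B\,\zeta^{1/2}\big)^{1/2}\zeta^{-1/2},\qquad\hth_2^{a,x}:=t^{-1}F\hth_1^{a,x}F .
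\end{equation}
Then $F\zeta F=t\rho_B$, and $0\leq F\leq I$ by operator monotonicity of the square root. So $\hth_2$ is an assemblage with marginal $\rho_B$, which Bob obtains from $\hth_1$ by a filter with success probability $t$.

Filter each of $n$ copies and discard the failures. Since $R_S$ does not increase on average under 1W-LOCC \cite{KW17}, we get $\mathbb E\,R_S(\hth_2^{\otimes J})\leq R_S(\hth_1^{\otimes n})$, where $J$ is binomial with mean $tn$. Hence $t\Rinf(\hth_2)\leq\Rinf(\hth_1)$, and so $\Rinf(\hth_2)\leq\Rinf(\hth)$.

Let $|\zeta\rangle$ be the canonical purification of $\zeta$. Measuring the transposes of $\zeta^{-1/2}\hth_1^{a,x}\zeta^{-1/2}$ on the purifying system produces $\hth_1$ from $|\zeta\rangle$, and it produces $\hth_2$ from $t^{-1/2}F|\zeta\rangle$. These two unit vectors have overlap $t^{-1/2}\Tr(F\zeta)\geq t^{-1/2}\Tr(F^2\zeta)=\sqrt t$. Therefore $\Delta(\hth_1,\hth_2)\leq\sqrt{1-t}\leq\sqrt\varepsilon$. As $\Delta(\hth,\hth_1)\leq\varepsilon$, we get $\Delta(\hr,\hth_2)\leq3\sqrt\varepsilon$. The first part, applied to $\hr$ and $\hth_2$, now bounds $\Rinf(\hr)-\Rinf(\hth)$ as claimed. Exchanging $\hr$ and $\hth$ completes the proof.
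\end{proof}

\subsection{Examples}

Let $\mathsf P_0=\mathsf Z$ and $\mathsf P_1=\mathsf X$ be Pauli operators on a qubit. For $|v|\leq1$, $a\in\{\pm1\}$, and $x\in\{0,1\}$, define
\begin{equation}
\hp_v^{a,x}:=\frac{I+va\mathsf P_x}{4},\qquad\hp:=\hp_1,\qquad r_0:=\log\frac{2}{1+1/\sqrt2}\approx0.228 .
\end{equation}
The assemblage $\hp$ arises from the BB84 measurements on a maximally entangled pair of qubits. If $|v|\leq1/\sqrt2$, then $\hp_v\in\LHS$: take uniform signs $\lambda_0,\lambda_1$, the response $a=\lambda_x$, and the hidden state $(I+v\lambda_0\mathsf Z+v\lambda_1\mathsf X)/2$.

\begin{proposition}\label{prop:examples}
We have $R_S(\hp)=\Rinf(\hp)=r_0$. For every $m\geq1$, there is an assemblage $\hr$ with $\Rinf(\hr)\geq r_0$ and $R_S^R(\hr^{\otimes n})\leq nr_0/m$ for all $n$.
\end{proposition}

\begin{proof}
Let $v=1/\sqrt2$. Then $\hp\leq2^{r_0}\hp_v$, so $R_S(\hp^{\otimes n})\leq nr_0$. Consider the test that picks $x$ uniformly, measures $\mathsf P_{x_i}$ on each qubit, and accepts if all outcomes agree with Alice's. It accepts $\hp^{\otimes n}$ with certainty. An LHS model gives a strategy for the $n$-fold BB84 monogamy game in which both players return the same classical response. The value of that game is $(\frac12+\frac1{2\sqrt2})^n=2^{-nr_0}$ \cite{TFKW13}. Thus \eqref{eq:lower} gives $R_S(\hp^{\otimes n})\geq nr_0$.

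For the second claim, take inputs $(j,x)\in\mathbb Z_m\times\{0,1\}$ and define
\begin{equation}
\hr^{a,(j,x)}:=\frac1m[j]\otimes\hp^{a,x}+\frac1m\sum_{j'\neq j}[j']\otimes\hp_0^{a,x}.
\end{equation}
Bob can read his classical register and ask Alice to use its value as $j$. This produces $\hp$, so $\Rinf(\hr)\geq r_0$. Replacing $\hp$ by $\hp_v$ in the definition of $\hr$ gives an LHS assemblage $\hs$, whose hidden variable includes Bob's classical register. For each fixed input, the relative entropy between $\hr$ and $\hs$ is $r_0/m$. For each fixed input string, that between $\hr^{\otimes n}$ and $\hs^{\otimes n}$ is therefore $nr_0/m$.
\end{proof}

\begin{remark}
When the test basis is used rarely, $\hp$ supports one bit of one-sided device-independent key per copy \cite{BCW12}. Since $r_0<1$, neither $R_S$ nor $\Rinf$ is an upper bound on that key rate. The distillation task that $\Rinf$ does govern is the subject of the next section.
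\end{remark}

\section{Asymptotic conversion of assemblages}\label{sec:conv}

Distillation of steering by local filters has been studied in \cite{NTS20,HKB23}. Here we follow Brand\~ao and Plenio \cite{BP10b} and allow every map that generates a vanishing amount of the resource, as measured by the steering robustness of \cite{PW15}. Such maps need not be 1W-LOCC.

\begin{definition}[Conversion rates]
Let $\mathsf R(\hr\to\hth)$ be the supremum of the $q\geq0$ for which there are assemblage maps $\Theta_n$ and numbers $\eta_n\to0$ with the following two properties:
\begin{enumerate}
\item $\Delta(\Theta_n(\hr^{\otimes n}),\hth^{\otimes\lfloor qn\rfloor})\to0$.
\item For every $\hs\in\LHS$, there is $\hs'\in\LHS$ with $\Theta_n(\hs)\leq(1+\eta_n)\hs'$.
\end{enumerate}
Let $\mathsf R_0(\hr\to\hth)$ be the same supremum with $\eta_n=0$, that is, over maps that preserve $\LHS$.
\end{definition}

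Every rate achievable by 1W-LOCC is at most $\mathsf R_0$, and $\mathsf R_0\leq\mathsf R$.

\subsection{Reversibility}

\begin{theorem}[Reversibility]\label{thm:rev}
For every assemblage $\hr$ and every $\hth\notin\LHS$,
\begin{equation}
\mathsf R(\hr\to\hth)=\frac{\Rinf(\hr)}{\Rinf(\hth)}.
\end{equation}
At any larger rate, the error tends to one. In particular, $\mathsf R(\hr\to\hth)\,\mathsf R(\hth\to\hr)=1$ for any two steerable assemblages.
\end{theorem}

\begin{proof}
The denominator is positive by Theorem~\ref{thm:faithful}. Let $q>0$ and $m:=\lfloor qn\rfloor$.

Suppose that $q$ is below the ratio. Choose $r<\Rinf(\hr)$ and $s>\Rinf(\hth)$ with $qs<r$. Take tests $T_n\leq M_n$ for $\hr$ at rate $r$ from Theorem~\ref{thm:stein}(i). Take approximations $\hth_m\leq2^{ms}\hs_m$ of $\hth^{\otimes m}$ from Theorem~\ref{thm:stein}(iii). As in \cite{BP10b}, we test and then prepare:
\begin{equation}
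\Theta_n(G):=\Tr(T_nG)\,\hth_m+\Tr[(M_n-T_n)G]\,\hs_m .
\end{equation}
This is an assemblage map. Its error is at most $1-\Tr(T_n\hr^{\otimes n})+\Delta(\hth_m,\hth^{\otimes m})$, which tends to zero. For $\hs\in\LHS$, we have $\Theta_n(\hs)\leq(1+2^{ms-nr})\hs_m$, and $2^{ms-nr}\to0$.

Suppose that $q$ is above the ratio, and let the maps $\Theta_n$ have the second property in the definition. Choose $s<\Rinf(\hth)$ and $r$ with $\Rinf(\hr)<r<qs$. Take tests $T_m$ for $\hth$ at rate $s$ from Theorem~\ref{thm:stein}(i). Then $\Theta_n^\dag(T_m)$ is a test, and $\beta(\Theta_n^\dag(T_m))\leq(1+\eta_n)2^{-ms}\leq2^{-nr}$ for large $n$. By Theorem~\ref{thm:stein}(ii), $\Tr[T_m\Theta_n(\hr^{\otimes n})]\to0$. On the other hand, $\Tr(T_m\hth^{\otimes m})\to1$. The error therefore tends to one by \eqref{eq:dist}.
\end{proof}

\subsection{Irreversibility}

The allowance $\eta_n>0$ cannot be removed. Lami and Regula \cite{LR23} proved the corresponding statement for entanglement. Like theirs, our argument uses a witness that is bounded in absolute value on the free set.

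\begin{theorem}[Irreversibility]\label{thm:irrev}
Let $d\geq2$ be a power of two, and let $\mathsf P_x$ range over the $d^2-1$ non-identity Pauli strings on $\mathbb C^d$. Define $\hth^{a,x}:=(I+a\mathsf P_x)/(2d)$ for $a\in\{\pm1\}$. Then
\begin{equation}
\mathsf R_0(\hp\to\hth)\,\mathsf R_0(\hth\to\hp)\leq\frac{1}{r_0\log(d-1/d)}.
\end{equation}
The right side is less than one for $d\geq32$ and tends to zero as $d\to\infty$.
\end{theorem}

\begin{proof}
Since $\hth$ has two outputs, $\Rinf(\hth)\leq1$. Theorem~\ref{thm:rev} and Proposition~\ref{prop:examples} give $\mathsf R_0(\hth\to\hp)\leq1/r_0$.

For the other direction, write $\mathsf P_x:=\mathsf P_{x_1}\otimes\cdots\otimes\mathsf P_{x_m}$ for a string $x$ of $m$ inputs, and define the linear functional
\begin{equation}
w(G):=\frac1{(d^2-1)^m}\sum_{x,a}a_1\cdots a_m\Tr(\mathsf P_xG^{a,x}).
\end{equation}
On assemblages, $w(\ho)=2\Tr(T\ho)-1$ for the test $T^{a,x}=(I+a_1\cdots a_m\mathsf P_x)/(2(d^2-1)^m)$. As $w(\hth^{\otimes m})=1$, it follows that $w(\ho)\geq1-2\Delta(\ho,\hth^{\otimes m})$. Every state $\xi$ satisfies $\sum_x(\Tr\mathsf P_x\xi)^2\leq d^m\Tr\xi^2\leq d^m$. By the Cauchy--Schwarz inequality, every $\hs\in\LHS$ thus has
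\begin{equation}
|w(\hs)|\leq\max_\xi\frac1{(d^2-1)^m}\sum_x|\Tr(\mathsf P_x\xi)|\leq(d-1/d)^{-m/2}.
\end{equation}
With $v=1/\sqrt2$, we have $\hp=\frac{1+\sqrt2}2\hp_v+\frac{1-\sqrt2}2\hp_{-v}$. So $\hp^{\otimes n}$ is a linear combination of LHS assemblages whose coefficients have absolute sum $2^{n/2}$. If $\Theta$ preserves $\LHS$ and $\Delta(\Theta(\hp^{\otimes n}),\hth^{\otimes m})\leq1/4$, then
\begin{equation}
\frac12\leq w(\Theta(\hp^{\otimes n}))\leq2^{n/2}(d-1/d)^{-m/2}.
\end{equation}
Hence $m\log(d-1/d)\leq n+2$, and so $\mathsf R_0(\hp\to\hth)\leq1/\log(d-1/d)$.
\end{proof}

\section{Conclusion}

The order of optimizations does not affect the relative entropy of steering, but regularization does. The regularized quantity is convex, monotone under deterministic 1W-LOCC, uniformly continuous, and positive on every steerable assemblage. It is the exact rate at which a steering experiment accumulates evidence against local-hidden-state models. It also determines all conversion rates under maps that asymptotically generate no steering.

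Several questions remain open. We have not shown that $\Rinf$ is monotone on average under probabilistic 1W-LOCC operations, and we have no method for computing it in general. We do not know whether the acceptance probability in Theorem~\ref{thm:stein}(i) can approach one exponentially fast. Finally, both bounds in Theorem~\ref{thm:faithful} depend on a dimension, whereas Theorem~\ref{thm:nonadd} exhibits a loss of only a factor of two. It would be interesting to know whether $\Rinf(\hr)\geq c\,\delta^2$ holds with a universal constant $c>0$.

\end{document}
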